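\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumerate,parskip}
\usepackage[left=2.5cm,right=2.5cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\eps}{\varepsilon}
\newcommand{\A}{\mathcal A}
\newcommand{\cL}{\mathcal L}
\newcommand{\mm}{\mathfrak m}
\newcommand{\dd}{\,\mathrm d}
\title{Self-similarity with sharp rates in a Becker-D\"oring type model for cell polarization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

{\small\textbf{Abstract}
We study the cell polarization model of Pohl and Niethammer with rates $n^\lambda$, $0\le\lambda\le1$. Above the critical mass we prove that every nontrivial solution becomes self-similar, strongly in the mass norm. This was conjectured for $\lambda<1$, and known for $\lambda=1$ on the level of tails. Matching upper and lower bounds give the speed of convergence in terms of the initial data. At the critical mass we find a different profile, selected by a nonlinear eigenvalue problem, and determine its domain of attraction exactly.

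\textbf{Keywords} \textit{Becker-D\"oring equations, self-similarity, rate of convergence, critical mass}}

\section{Introduction}

This paper describes the growth of large clusters in the Becker-D\"oring type model for cell polarization introduced by Pohl and Niethammer \cite{PN}. A cell polarizes when a signalling protein gathers on a small part of its membrane. One mechanism behind this is positive feedback, whereby bound protein recruits further protein from the cytosol \cite{AAWW}. Writing $c_n$ for the concentration of membrane clusters of size $n$ and $f$ for that of free monomers, the model reads
\begin{equation}\label{model}
\partial_tc_n=J_{n-1}-J_n\quad(n\ge1),\qquad \partial_tf=-\sum_{n\ge0}J_n,\qquad J_n=\kappa fa_nc_n-a_{n+1}c_{n+1}.
\end{equation}
Here $\kappa>0$, $a_0=0$ and $a_n=n^\lambda$ for $n\ge1$, with $\lambda\in[0,1]$. We use the notation
\[
\|u\|_q=\sum_{n\ge1}n^q|u_n|,\qquad C_k=\sum_{n\ge k}c_n,\qquad \alpha=\frac1{2-\lambda}.
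\]
Nonnegative data with finite mass $\rho=f(0)+\|c(0)\|_1$ give rise to a global nonnegative solution which conserves this mass \cite[Prop.~1]{PN}. We always consider such a solution, assume $c(0)\ne0$, and put $m=\rho-1/\kappa$.

In the classical Becker-D\"oring equations, mass in excess of a critical value escapes to ever larger clusters \cite{BCP}, whose evolution is related to the LSW model of coarsening \cite{Pen,Nie}. For \eqref{model} the critical value is $1/\kappa$: by \cite[Prop.~2]{PN}, $f(t)\to\min(\rho,1/\kappa)$ provided that $\|c(0)\|_{2-\lambda}<\infty$. We first remove this moment condition and quantify the convergence.

\begin{proposition}\label{P.f}
It holds that $f(t)\to\min(\rho,1/\kappa)$ as $t\to\infty$. If $\rho>1/\kappa$, there are $d,\beta>0$ such that $|f(t)-1/\kappa|\lesssim\exp(-dt^\beta)$.
\end{proposition}

The main result of \cite{PN}, Theorem~4 there, concerns $\lambda=1$ and $\rho>1/\kappa$. It states that $tC_{\lfloor tx\rfloor+1}(t)\to me^{-x}$, weakly* in $L^\infty$ and strongly in $L^p_{loc}$ for $p<\infty$. The authors conjecture an analogous result for $\lambda<1$ and ask for the speed of convergence. Their proof builds on work of Eichenberg and Schlichting \cite{ES} on exchange-driven growth, which covers the linear system obtained by freezing $\kappa f=1$. For that system the rescaled tails converge locally uniformly (away from $x=0$ if $\lambda=1$) to the profile found in \cite{BK},
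\[
G(x)=Z^{-1}\exp(-\alpha^2x^{2-\lambda}),\qquad \int_0^\infty G\dd x=1,
\]
see \cite[Cor.~1.9]{ES}. Both results rest on compactness and give no rate.

Our main theorem settles both questions, for the concentrations themselves and for all data of finite mass. Let $g=-G'$ and
\[
\gamma(t,x)=t^{-2\alpha}g(xt^{-\alpha}),\qquad\gamma_n(t)=\gamma(t,n),\qquad
\omega(t)=\sum_{n\ge1}n\min\Big(1,\frac{n^{2-\lambda}}t\Big)c_n(0).
\]
By dominated convergence, $\omega(t)\to0$ as $t\to\infty$.

\begin{theorem}\label{T.main}
Let $\lambda\in[0,1]$ and $\rho>1/\kappa$. There are $d,D>0$ such that for all $t\ge1$
\begin{align}
\sum_{n\ge1}(n+t^\alpha)\,|c_n(t)-m\gamma_n(t)|&\le D\,\omega(t),\label{upper}\\
\sum_{n\ge1}n\,|c_n(t)-m\gamma_n(t)|&\ge d\,\omega(t)-\frac Dt.\label{lower}
\end{align}
In particular,
\begin{equation}\label{tails}
\sup_{x\ge0}\big|t^\alpha C_{\lfloor t^\alpha x\rfloor+1}(t)-mG(x)\big|\lesssim\omega(t)+t^{-\alpha}.
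\end{equation}
\end{theorem}

For $\lambda=1$, evaluating \eqref{tails} at the times $ts$ gives both assertions of \cite[Thm.~4]{PN}, with uniform convergence.

\begin{remark}
The error $\|c(t)-m\gamma(t)\|_1$ is $O(1/t)$ if and only if $\|c(0)\|_{3-\lambda}<\infty$. Otherwise $t\omega(t)\to\infty$ and the error is of exact order $\omega(t)$, which can decay arbitrarily slowly. No moment condition guarantees a rate better than $1/t$. Indeed, $t\|\gamma(T+t)-\gamma(t)\|_1\to bT$ with a constant $b>0$. Hence, if $\|c(0)\|_{3-\lambda}<\infty$ and $T$ is large, the error of the solution $c(T+\cdot)$ is of exact order $1/t$.
\end{remark}

At the critical mass $\rho=1/\kappa$ the profile $mG$ vanishes. The clusters still grow on the scale $t^\alpha$, but now the nonlinearity survives in the limit. For $\lambda<1$ we show in Lemma~\ref{L.profile} that there is exactly one $\theta_*>0$ for which the solution of
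\[
\zeta'=\alpha-(\alpha x+\zeta)(\theta_*-x^{-\lambda}\zeta),\qquad\zeta(0)=0,
\]
satisfies $0<\zeta<\theta_*x^\lambda$ on $(0,\infty)$. We set $G_*(x)=\exp\big(-\alpha^2x^{2-\lambda}-\int_0^xy^{-\lambda}\zeta\dd y\big)$. For example, $\lambda=0$ gives $\theta_*=1/\sqrt2$, and $G_*$ is a multiple of $(x+\sqrt2)e^{-(x+\sqrt2)^2/4}$. For $\lambda=1$ we set $\theta_*=1$ and $G_*(x)=e^{-2x}$. In all cases let $g_*=-\theta_*G_*'/(\kappa\|G_*\|_{L^1})$.

\begin{theorem}\label{T.crit}
Let $\rho=1/\kappa$. The convergence
\begin{equation}\label{crit}
t^\alpha\sum_{n\ge1}(n+t^\alpha)\,\big|c_n(t)-t^{-3\alpha}g_*(nt^{-\alpha})\big|\to0\qquad\text{as }t\to\infty
\end{equation}
holds for all data if $\lambda=1$. If $\lambda\in[0,1)$, it holds if and only if $n^2C_n(0)\to0$ as $n\to\infty$.
\end{theorem}

Since \eqref{crit} implies $\kappa t^\alpha\|c(t)\|_1\to\theta_*$, the error is small compared with the mass on the membrane. We obtain no rate in \eqref{crit}, and we do not describe the critical solutions with heavier tails.

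Besides standard facts on Markov chains, the proofs use two results from the literature: a decay estimate from \cite{ES} and the total positivity theorem of Karlin and McGregor \cite{KM}. The last part of the proof of Theorem~\ref{T.crit} is in the spirit of the small-gain theorem for monotone systems \cite{AS}. For $\lambda=1$ one could alternatively start from Kendall's formulas for linear birth and death processes \cite{Ken}.

The letters $d,D$ denote positive constants that may depend on $\lambda$, $\kappa$ and the data, but not on times or cluster sizes, and $A\lesssim B$ means $A\le DB$. We write $u^\pm$ for positive and negative parts, $\delta_n$ for the $n$-th unit sequence, $\Delta\varphi_n=\varphi_{n+1}-2\varphi_n+\varphi_{n-1}$ and $\mm(u)=\sum_nnu_n$.

\section{Proof of Proposition \ref{P.f}}

Let $\eps=\kappa f-1$. Mass conservation and the equation for $f$ give
\begin{equation}\label{eps}
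\eps=\kappa(m-\|c\|_1),\qquad\partial_t\eps=-\kappa\eps\|c\|_\lambda .
\end{equation}
Thus $\eps$ keeps its sign, $|\eps|$ is nonincreasing and $\|c\|_1$ is monotone. From now on we regard $\eps$ as a given function, which makes the equation for $c$ linear.

\subsection{The linear system}

The concentrations solve $\partial_tu=\A_\eps u$, where $\A_\eps=\A_0+\eps B$,
\[
(\A_0u)_n=\Delta(au)_n,\qquad(Bu)_n=a_{n-1}u_{n-1}-a_nu_n .
\]
This is the forward equation of a birth and death chain with birth rates $(1+\eps)a_n$ and death rates $a_n$, killed at $0$. Its generator is
\[
(\cL_\eps\varphi)_n=a_n\Delta\varphi_n+\eps a_n(\varphi_{n+1}-\varphi_n),\qquad\varphi_0=0 .
\]
We denote its positive propagator by $U(t,s)$, and by $S(t-s)$ if $\eps$ is replaced by $0$. The chain is dominated by a Yule process, so it propagates all moments. Hence for $u(t)=U(t,s)u$ with finitely supported $u$, and for test functions of polynomial growth,
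\begin{equation}\label{dual}
\partial_t\sum_n\varphi_nu_n=\sum_n(\partial_t\varphi+\cL_\eps\varphi)_nu_n .
\end{equation}
If $\varphi$ and $\partial_t\varphi+\cL_\eps\varphi$ are $O(n)$, the integrated form of \eqref{dual} extends by linearity to all data with $\|u\|_1<\infty$.

Solutions with locally bounded $\|u(t)\|_1$ are unique. Indeed, if $u(s)=0$, then $\sum_{n\le K}|u_n(t)|\le\int_s^t(K+1)|u_{K+1}|\dd s'$, which tends to $0$ as $K\to\infty$. In particular $c(t)=U(t,0)c(0)$, and Duhamel's formula is available. We also record H\"older's inequality in the form
\begin{equation}\label{holder}
\|u\|_q\ge\|u\|_1\big(\|u\|_1/\|u\|_{3-\lambda}\big)^{\alpha(1-q)},\qquad0\le q\le1 .
\end{equation}

\begin{lemma}\label{L.lin}
Let $u\ge0$, $0\le s\le t$, $q_j=1+j(2-\lambda)$ and $F_n(t)=\|S(t)\delta_n\|_0$.
\begin{enumerate}[(i)]
\item $\|U(t,s)u\|_0\le\|u\|_0$ and $e^{-\int_s^t\eps^-}\|u\|_1\le\|U(t,s)u\|_1\le e^{\int_s^t\eps^+}\|u\|_1$.
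\item If $\eps^+\in L^1(0,\infty)$, then for each fixed $j\ge1$
\[
\|U(t,s)u\|_{q_j}\lesssim\|u\|_{q_j}+\int_s^t\|U(s',s)u\|_{q_{j-1}}\dd s',\qquad\|U(t,0)\delta_n\|_{q_j}\lesssim n(n^{2-\lambda}+t)^j .
\]
\item $0\le F_{n+1}-F_n\le1$, $F_n(t)\lesssim n(1+t)^{-\alpha}$ and $F_1(t)\gtrsim(1+t)^{-\alpha}$.
\item If $\eps\ge0$, then $\|U(t,s)u\|_0\ge F_1(t-s)\|u\|_0$. If $\eps^+\in L^1(0,\infty)$, then
\[
\|U(t,s)u\|_0\lesssim\Big((1+t-s)^{-\alpha}+\int_s^t\eps^+\dd s'\Big)\|u\|_1 .
\]
\end{enumerate}
\end{lemma}

By positivity, the upper bounds in (i) and (iv) hold for signed $u$ as well.

\begin{proof}
Part (i) follows from $\cL_\eps n=\eps a_n$ and $a_n\le n$. Part (ii) follows from $\cL_\eps n^{q_j}\lesssim n^{q_{j-1}}+\eps^+n^{q_j}$, Gronwall's lemma and induction.

In (iii), $F_n$ is a survival probability. It increases in $n$, since the chain cannot skip states. By \cite[Thm.~1.7]{ES}, the tails of $S(t)u$ satisfy $\sup_k\sum_{l\ge k}(S(t)u)_l\lesssim(1+t)^{-\alpha}\|u\|_1$, which is the upper bound. The lower bound follows from \eqref{holder} with $q=0$, together with (i) and (ii) for $\eps=0$.

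For (iv) we test with $F_n(t-s')$. Since $\partial_tF=\cL_0F$,
\[
\|U(t,s)u\|_0=\sum_nF_n(t-s)u_n+\int_s^t\eps(s')\sum_na_n(F_{n+1}-F_n)(t-s')\,(U(s',s)u)_n\dd s' ,
\]
and both claims follow from (i) and (iii).
\end{proof}

\subsection{Relaxation of the monomer concentration}

Suppose that $m_0:=\inf_t\|c(t)\|_1>0$. By \eqref{eps} this is automatic if $m>0$. We claim that then $|\eps|\lesssim\exp(-dt^\beta)$. For $\lambda=1$ this is immediate from \eqref{eps}. For $\lambda<1$ we have $\alpha<1$ and $\|c\|_\lambda\ge\|c\|_0$, so it suffices to show that $\|c(t)\|_0\gtrsim(1+t)^{-\alpha}$.

\textbf{Case I: $\eps\ge0$.} The bound is contained in Lemma~\ref{L.lin}(iii) and (iv).

\textbf{Case II: $\eps<0$.} Fix $K$ with $\sum_{n>K}nc_n(0)\le m_0/2$, and let $u(t)=U(t,0)(c(0)1_{n\le K})$, so that $u\le c$. By Lemma~\ref{L.lin}(i) and (ii) we have $\|u(t)\|_1\ge m_0/2$ and $\|u(t)\|_{3-\lambda}\lesssim1+t$. Now \eqref{holder} gives the bound.

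This proves the proposition for $m>0$. The claim also shows that $m_0>0$ implies $\|c\|_1\to m$, and thus $m>0$. Hence for $m\le0$ we have $m_0=0$, which means $f\to\rho$.\qed

\section{Proof of Theorem \ref{T.main}}

By Proposition~\ref{P.f}, $\eps$ decays faster than any power of $t$, so $c$ should behave like a solution of $\partial_tu=\A_0u$. The continuous version of this equation is $\partial_tu=\partial_x^2(x^\lambda u)$, and $\gamma$ is a solution of it with unit mass. We first show that $S(t)$ forgets everything about its data except the mass, at the rate $1/t$. We then compare $S(t)\delta_1$ with $\gamma(t)$, and finally restore $\eps$.

\subsection{Loss of memory}

\begin{lemma}\label{L.mix}
For $t\ge1$, $0\le s\le t$ and every real sequence $u$ with $\|u\|_{3-\lambda}<\infty$,
\begin{equation}\label{mix}
\|S(t-s)u-\mm(u)S(t)\delta_1\|_1\lesssim t^{-1}\big(\|u\|_{3-\lambda}+s\|u\|_1\big).
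\end{equation}
\end{lemma}

\begin{proof}
Let $p_t(n,k)=(S(t)\delta_n)_k$ and $P(t)=p_t(1,1)=-F_1'(t)$.

\textbf{Step 1:} We show that $P'(t)/P(t)\ge-D/t$ for $t\ge1$. The chain is reversible with respect to the weights $1/a_k$, so $P(t+s)=\sum_ka_kp_t(1,k)p_s(1,k)$. By the Cauchy--Schwarz inequality $\log P$ is convex. As $P$ is bounded, it is nonincreasing. Therefore
\[
\frac{F_1(t)-F_1(Kt)}{Kt}\le P(t)\le\frac2tF_1(t/2)\qquad\text{for all }K>1 .
\]
For large fixed $K$, Lemma~\ref{L.lin}(iii) now yields $P(t)\gtrsim t^{-1-\alpha}$ and $P(t/2)\lesssim t^{-1-\alpha}$. By convexity, $P'(t)/P(t)\ge\frac2t\log\big(P(t)/P(t/2)\big)\ge-D/t$.

\textbf{Step 2:} By \cite{KM}, the transition probabilities of a birth and death chain satisfy $p_t(n,k)p_t(n',k')\ge p_t(n,k')p_t(n',k)$ whenever $n\le n'$ and $k\le k'$. With $h_n=p_t(n,1)/P(t)$ this gives
\begin{equation}\label{tp}
S(t)\delta_n\ge h_nS(t)\delta_1 .
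\end{equation}
The difference of the two sides has mass $n-h_n$. Hence $h_n\le n$ and $\|S(t)\delta_n-nS(t)\delta_1\|_1\le2(n-h_n)$. The backward equation, the forward equation and \eqref{tp} show that
\[
a_n\Delta h_n=\frac{\partial_tp_t(n,1)}P=\frac{a_2p_t(n,2)-2p_t(n,1)}P\ge h_n\frac{P'}P\ge-\frac{Dn}t .
\]
Since $h_0=0$ and $h_1=1$, we obtain $n-h_n=-\sum_{k=1}^{n-1}(n-k)\Delta h_k\lesssim n^{3-\lambda}/t$. By linearity, \eqref{mix} holds for $s=0$.

\textbf{Step 3:} If $s\ge t/2$ or $t\le2$, then \eqref{mix} follows from $\|S(\cdot)u\|_1\le\|u\|_1$. Otherwise we apply Step~2 at time $t-s$ to $u-\mm(u)S(s)\delta_1$. This sequence has mass zero, and $\|S(s)\delta_1\|_{3-\lambda}\lesssim1+s$.
\end{proof}

\subsection{Comparison with the continuous solution}

We put
\[
V(t,x)=x^\lambda\gamma(t,x)=\frac\alpha Z\,t^{-1-\alpha}xe^{-y},\qquad y=\frac{\alpha^2x^{2-\lambda}}t .
\]
Then $\partial_t\gamma=\partial_x^2V$, so the sequence $\gamma(t)$ solves
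\[
\partial_t\gamma=\A_0\gamma-R,\qquad R_n(t)=\Delta V(t,n)-\partial_x^2V(t,n).
\]
For $j\ge2$, the derivative $\partial_x^jV$ equals $t^{-1-\alpha}x^{1-j}ye^{-y}$ times a polynomial in $y$. We have $|R_1|\le2\sup_{[0,2]}|\partial_x^2V|$, and $|R_n|\le\sup_{[n-1,n+1]}|\partial_x^4V|$ for $n\ge2$. Hence for $t\ge1$
\begin{equation}\label{R}
|R_n(t)|\lesssim t^{-2-\alpha}n^{-1-\lambda}e^{-dn^{2-\lambda}/t}.
\end{equation}
If $\lambda=0$, then $V=\gamma$ is smooth and odd in $x$, with $|\partial_x^j\gamma|\lesssim t^{-1-j/2}e^{-dx^2/t}$. In this case we also have $|R_n|\lesssim t^{-3}e^{-dn^2/t}$. For every $\lambda\in[0,1]$ it follows that
\begin{equation}\label{Rsum}
\sum_n\sup_{t\le s\le2t}|R_n(s)|\lesssim t^{-2-\alpha}.
\end{equation}

\begin{lemma}\label{L.gamma}
For $t\ge1$ it holds that $\|S(t)\delta_1-\gamma(t)\|_1\lesssim1/t$. Consequently, \eqref{mix} remains true with $\gamma(t)$ in place of $S(t)\delta_1$.
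\end{lemma}

\begin{proof}
\textbf{Case I: $\lambda>0$.} Using \eqref{R} and $n^{-\lambda}\le n^{-\lambda/2}$, we find $\|R(s)\|_{3-\lambda}+s\|R(s)\|_1\lesssim s^{-1-\alpha\lambda/2}$, which is integrable on $(1,\infty)$. We apply \eqref{mix} to each term of
\[
\gamma(t)=S(t-1)\gamma(1)-\int_1^tS(t-s)R(s)\dd s
\]
and obtain $\|\gamma(t)-\mm(\gamma(t))S(t)\delta_1\|_1\lesssim1/t$. Since $\mm(\gamma(t))\to\int xg=1$, we also have $|\mm(\gamma(t))-1|\le\int_t^\infty\|R\|_1\dd s\lesssim1/t$.

\textbf{Case II: $\lambda=0$.} We use $\tilde\gamma=\gamma+\frac t{12}\partial_x^4\gamma$, which vanishes at $x=0$ and satisfies $\|\tilde\gamma-\gamma\|_1\lesssim1/t$. Its residual is
\[
\tilde R=\Big(\Delta-\partial_x^2-\frac1{12}\partial_x^4\Big)\gamma+\frac t{12}(\Delta-\partial_x^2)\partial_x^4\gamma=O\big(t^{-4}e^{-dn^2/t}\big).
\]
Hence $\|\tilde R(s)\|_3+s\|\tilde R(s)\|_1\lesssim s^{-2}$, and the argument of Case~I applies to $\tilde\gamma$.
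\end{proof}

\subsection{The upper bound}

\textbf{Step 1:} Fix $n$ and let $u(t)=U(t,0)\delta_n$. We claim that for $t\ge1$
\begin{equation}\label{single}
\|u(t)-\mm(u(t))\gamma(t)\|_1\lesssim n\min(1,n^{2-\lambda}/t).
\end{equation}
For $t\le T:=n^{2-\lambda}$ this follows from Lemma~\ref{L.lin}(i). For $t>T$ we write
\[
u(t)=S(t-T)u(T)+\int_T^t\eps(s)S(t-s)Bu(s)\dd s .
\]
By Lemma~\ref{L.lin}(ii) we have $\|u(T)\|_{3-\lambda}\lesssim nT$, and $\|Bu(s)\|_{3-\lambda}\lesssim\|u(s)\|_{q_2}\lesssim ns^2$ for $s\ge T$. Lemma~\ref{L.gamma} bounds the left hand side of \eqref{single} by $Dt^{-1}n\big(T+\int_0^\infty|\eps|s^3\dd s\big)$, which proves the claim.

We multiply \eqref{single} by $c_n(0)$ and sum. Since $|\mm(c)-m|=|\eps|/\kappa$ and $\omega(t)\gtrsim1/t$, this gives $\|c(t)-m\gamma(t)\|_1\lesssim\omega(t)$.

\textbf{Step 2:} The difference $v=c-m\gamma$ solves $\partial_tv=\A_\eps v+m(R+\eps B\gamma)$. For $t\ge2$, Lemma~\ref{L.lin}(i), (iv) and \eqref{Rsum} yield
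\[
\|v(t)\|_0\lesssim t^{-\alpha}\|v(t/2)\|_1+\int_{t/2}^t\big(s^{-2-\alpha}+|\eps|\big)\dd s\lesssim t^{-\alpha}\omega(t),
\]
where we used $\omega(t/2)\le2\omega(t)$. The range $t\le2$ is trivial, so \eqref{upper} is proved. As $g$ has bounded variation, its Riemann sums with mesh $t^{-\alpha}$ have error $O(t^{-\alpha})$, and \eqref{tails} follows.

\subsection{The lower bound}

\textbf{Step 1:} Let $\Omega_t[u]=\sum_nn\min(1,n^{2-\lambda}/t)u_n$. We claim that, uniformly in $s\ge0$ and $t\ge1$,
\begin{equation}\label{Omega}
\omega(t)\lesssim\Omega_t[c(s)]\lesssim\omega(t)+s/t .
\end{equation}
By linearity it suffices to consider $u=U(s,0)\delta_n$. The second inequality follows from $\Omega_t[u]\le\min(\|u\|_1,\|u\|_{3-\lambda}/t)$ and Lemma~\ref{L.lin}. For the first, let $2\eta=\exp(-\int_0^\infty|\eps|)$. Then $\|u\|_1\ge2\eta n$ and $\|u\|_0\le1$, so the sizes $k\ge\eta n$ carry mass at least $\eta n$.

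We also need the estimate
\begin{equation}\label{green}
\int_0^\infty a_nc_n\dd s\le\|c(0)\|_1+\int_0^\infty|\eps|\,\|c\|_\lambda\dd s\le2\rho .
\end{equation}
It follows from \eqref{eps} and from \eqref{dual} with $\varphi_k=\min(k,n)$.

\textbf{Step 2:} For $0\le s\le t$ we test with
\[
\chi(s,x)=x-\frac Z\alpha(2t)^{1+\alpha}V(2t-s,x)=x-x\Big(\frac{2t}{2t-s}\Big)^{1+\alpha}\exp\Big(-\frac{\alpha^2x^{2-\lambda}}{2t-s}\Big).
\]
This function satisfies $|\chi|\lesssim x$ and
\[
|\partial_s\chi+\cL_0\chi|(s,n)\lesssim t^{1+\alpha}a_n|R_n(2t-s)|,\qquad|\partial_x\chi|\lesssim\frac st+\min\Big(1,\frac{x^{2-\lambda}}t\Big).
\]
Let $\Phi(s)=\sum_n\chi(s,n)c_n(s)$ and $0\le T\le t$. By \eqref{dual}, \eqref{Rsum}, \eqref{green} and \eqref{Omega},
\[
|\Phi(t)-\Phi(T)|\lesssim\frac1t+\int_T^t|\eps|\Big(\Omega_t[c(s)]+\frac st\Big)\dd s\lesssim\frac1t+\omega(t)\int_T^\infty|\eps|\dd s .
\]
Moreover $\chi(T,n)\ge dn\min(1,n^{2-\lambda}/t)-DnT/t$, so that $\Phi(T)\ge d\omega(t)-DT/t$. None of these constants depends on $T$. Fixing $T$ large enough, we obtain $\Phi(t)\ge d\omega(t)-D/t$ for $t\ge T$, with new constants.

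\textbf{Conclusion:} The same computation for $S(s)\delta_1$, with $\eps=0$ and $T=0$, gives
\[
\sum_n\chi(t,n)(S(t)\delta_1)_n=\chi(0,1)+O(1/t)=O(1/t).
\]
By Lemma~\ref{L.gamma}, $\sum_n\chi(t,n)\gamma_n(t)=O(1/t)$ as well. Hence $\Phi(t)\lesssim\|c(t)-m\gamma(t)\|_1+1/t$. This proves \eqref{lower} for $t\ge T$, and enlarging $D$ covers $t\le T$.\qed

\section{Proof of Theorem \ref{T.crit}}

Now $\eps=-\kappa\|c\|_1<0$. We put $\vartheta(t)=\kappa t^\alpha\|c(t)\|_1=-t^\alpha\eps(t)$, so that by \eqref{eps}
\begin{equation}\label{theta}
t\vartheta'/\vartheta=\alpha-\kappa t\|c\|_\lambda .
\end{equation}
If $\vartheta$ were a constant $\theta$, we would expect tails of the form $t^{-\alpha-\mu}G_\theta(xt^{-\alpha})$, where
\begin{equation}\label{eigen}
(x^\lambda G_\theta')'+(\alpha x+\theta x^\lambda)G_\theta'+(\alpha+\mu)G_\theta=0 .
\end{equation}
The mass would then decay like $t^{-\mu}$, so consistency requires $\mu(\theta)=\alpha$.

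Our strategy is to compare the ratio $c_n/C_n$ with $-G_\theta'/G_\theta$. A one-sided bound on $\vartheta$ gives a one-sided bound on this ratio. Through \eqref{theta}, this in turn bounds $\vartheta$ from the other side, and a scaling property of $\mu$ forces the two bounds to meet. In Sections~\ref{S.prof}--\ref{S.gain} we assume that $\lambda<1$ and $n^2C_n(0)\to0$. Constants may now depend on $\theta$.

\subsection{The profiles}\label{S.prof}

For $\beta,\theta,\mu>0$ we consider
\begin{equation}\label{ric}
\zeta'=\mu-(\beta x+\zeta)(\theta-x^{-\lambda}\zeta),\qquad\zeta(0)=0 .
\end{equation}
Since $x^{-\lambda}$ is locally integrable, there is a unique local solution. It depends continuously on $\mu$, and $\zeta=\mu x+O(x^2)$ locally uniformly in $\mu$. We call $(\beta,\theta,\mu)$ \emph{admissible} if $z=x^{-\lambda}\zeta$ satisfies $0<z<\theta$ on all of $(0,\infty)$.

\begin{lemma}\label{L.profile}
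For each $\theta>0$ there is exactly one $\mu=\mu(\theta)$ such that $(\alpha,\theta,\mu)$ is admissible. The function $\mu(\theta)/\theta^2$ is strictly decreasing, and $\mu(\theta_*)=\alpha$ for exactly one $\theta_*$. The functions $r=\alpha x^{1-\lambda}+z$ and $\sigma=x^\lambda r$ satisfy $r(0)=0$, $\sigma\in C^2([0,\infty))$ and
\begin{equation}\label{rs}
\alpha(1-\lambda)\le x^\lambda r'\le D,\qquad\alpha\le\sigma'\le D,\qquad|\sigma''|\lesssim1+x^{1-\lambda}.
\end{equation}
\end{lemma}

\begin{proof}
\textbf{Step 1: Existence.} For $\beta=\alpha$, the function $W=x^\lambda z'$ satisfies
\[
W=\Psi(x,z):=\mu-\lambda x^{\lambda-1}z-(\alpha x+x^\lambda z)(\theta-z),\qquad W(0+)=(1-\lambda)\mu>0 .
\]
A first exit of $z$ from $(0,\theta)$ is transversal. Indeed, $z=0$ and $W=0$ imply $W'=-\alpha\theta<0$, so $z$ would have been negative just before. Similarly, $z=\theta$ and $W=0$ imply $\lambda>0$ and $W'>0$, so $z$ would have exceeded $\theta$ just before. Hence the values of $\mu$ leading to an exit through $0$, respectively through $\theta$, form two disjoint open sets.

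Before an exit we have $\zeta\le\mu x$. If $\mu<\alpha\theta/4$, then on $(0,1]$ this gives $z<\theta/2$ and $\zeta'\le\mu-\alpha\theta x/2$, which forces an exit through $0$. If $\mu>\theta(1+\alpha+\theta)$, then $\zeta'>\theta$ on $(0,1]$, which forces an exit through $\theta$. By connectedness some $\mu$ is admissible, and every admissible $\mu$ lies between these two bounds.

\textbf{Step 2: Comparison.} Suppose that two different admissible triples satisfy $\beta_1\le\beta_2$, $\theta_1\le\theta_2$ and $\mu_1\ge\mu_2$. Then $v=\zeta_1-\zeta_2$ solves
\[
v'-(\beta_1x^{1-\lambda}-\theta_1+z_1+z_2)v=\mu_1-\mu_2+(\beta_2-\beta_1)x(\theta_2-z_2)+(\theta_2-\theta_1)(\beta_1x+\zeta_2)>0 .
\]
So $v$ is positive and grows faster than exponentially, contradicting $v\le\theta_1x^\lambda$. It follows that $\mu(\theta)$ is unique and strictly increasing.

The scaling $\zeta\mapsto s^{1-\lambda}\zeta(s\,\cdot)$ shows that $(s^{2-\lambda}\alpha,s\theta,s^{2-\lambda}\mu(\theta))$ is admissible. For $s>1$, comparison with $(\alpha,s\theta,\mu(s\theta))$ gives
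\[
\mu(\theta)<\mu(s\theta)<s^{2-\lambda}\mu(\theta)\le s^2\mu(\theta).
\]
Thus $\mu$ is continuous and $\mu/\theta^2$ is strictly decreasing. By the bounds of Step~1, $\mu$ attains the value $\alpha$.

\textbf{Step 3: Monotonicity of $z$.} Differentiation gives
\[
W'=x^{-\lambda}(\partial_z\Psi)W+x^{\lambda-2}zY,\qquad Y=\lambda(1-\lambda)-\Big(\frac{\alpha x^{2-\lambda}}z+\lambda x\Big)(\theta-z).
\]
Note that $Y'<0$ wherever $W\le0$. Suppose that $W$ has a first zero $x_0$. Then $Y(x_0)\le0$ and $Y'(x_0)<0$. Hence $Y$ and $W$ are negative immediately to the right of $x_0$, and by the two relations above they remain negative. But then $\zeta'\le\mu-\alpha x(\theta-z(x_0))$ for $x>x_0$, so $\zeta$ becomes negative, which is impossible.

Therefore $0<W\le W+\lambda\zeta/x=\zeta'\le\mu$. Now \eqref{rs} and the regularity of $\sigma$ follow from $x^\lambda r'=\alpha(1-\lambda)+W$, $\sigma'=\alpha+\zeta'$ and $\sigma''=\sigma z'-\sigma'(\theta-z)$.
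\end{proof}

We set $G_\theta=\exp(-\int_0^xr)$ and $H(\theta)=\mu(\theta)/\theta$, so that $G_*=G_{\theta_*}$. Equation \eqref{ric} can be written as
\begin{equation}\label{ric2}
\sigma'+\theta\sigma+\alpha xr-\sigma r=\alpha+\mu ,
\end{equation}
which is equivalent to \eqref{eigen}. Integrating \eqref{eigen} yields
\begin{equation}\label{H}
\int_0^\infty x^\lambda(-G_\theta')\dd x=H(\theta)\int_0^\infty G_\theta\dd x .
\end{equation}

\subsection{A priori bounds}

For a large time $T$ we put $N=T^\alpha$ and $\hat c(t)=U(t,0)(c(0)1_{n\le N})$, and we denote the tails of $\hat c$ by $\hat C_n$. The symbol $o(\cdot)$ refers to $T\to\infty$. The assumption $n^2C_n(0)\to0$ gives $\sum_{n>N}nc_n(0)=o(1/N)$, and $\|\hat c(0)\|_q=o(N^{q-2})$ for $q>2$. By Lemma~\ref{L.lin},
\begin{equation}\label{trunc}
\sup_t\|c(t)-\hat c(t)\|_1=o(1/N),\qquad\|c(T)-\hat c(T)\|_0=o(N^{-2}).
\end{equation}

\begin{lemma}
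The function $\vartheta$ is bounded. For $0<t\le T$,
\begin{equation}\label{mom1}
\|\hat c(t)\|_{3-\lambda}\lesssim t^{1-\alpha}+o(N^{1-\lambda}).
\end{equation}
For each $\tau\in(0,1/2)$ there is a constant $D_\tau$ such that for $\tau T\le t\le T$
\begin{equation}\label{mom2}
\sum_n(1+n/N)^4\hat c_n(t)\le D_\tau N^{-2}.
\end{equation}
\end{lemma}

\begin{proof}
If $\vartheta$ were unbounded, there would be times $T\to\infty$ with $\vartheta(T)=\max_{[0,T]}\vartheta\to\infty$. For $t\le T$ we then have $\|c(t)\|_1\ge\vartheta(T)/(\kappa N)$, and so $\|\hat c(t)\|_1\ge\frac12\|c(t)\|_1$ by \eqref{trunc}. Since $T^{1-\alpha}=N^{1-\lambda}$, Lemma~\ref{L.lin}(ii) gives $\|\hat c(t)\|_{3-\lambda}\lesssim\vartheta(T)N^{1-\lambda}\lesssim T\|\hat c(t)\|_1$. Applying \eqref{holder} to $\hat c$, we find
\[
\partial_t\frac1{\|c\|_1}=\kappa\frac{\|c\|_\lambda}{\|c\|_1}\gtrsim T^{\alpha-1}\qquad\text{on }[0,T].
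\]
Integration yields $\vartheta(T)\lesssim1$, a contradiction.

Now Lemma~\ref{L.lin}(ii) gives \eqref{mom1} and, by induction, $\|\hat c(t)\|_{q_j}\lesssim N^{q_j-2}$ for $j\ge1$ and $t\le T$. Lemma~\ref{L.lin}(iv) gives $\|c(t)\|_0\lesssim t^{-\alpha}\|c(t/2)\|_1\lesssim t^{-2\alpha}$. As $q_3\ge4$, \eqref{mom2} follows.
\end{proof}

\subsection{Comparison with the profiles}

Given a sequence $r_n(t)$, we consider
\[
u_n=r_n\hat C_n-\hat c_n,\qquad\xi_n=(1+\eps)a_n(r_{n+1}-r_n),\qquad\eta_n=a_{n+1}r_{n+1}-a_nr_n .
\]
We have $\partial_t\hat C_n=(1+\eps)a_{n-1}\hat c_{n-1}-a_n\hat c_n$, $\hat C_{n-1}=\hat C_n+\hat c_{n-1}$ and $\hat C_{n+1}=\hat C_n-\hat c_n$. Therefore
\[
(\partial_tu-\A_\eps u)_n=(\partial_tr-\A_\eps r)_n\hat C_n+\xi_{n-1}\hat c_{n-1}+\eta_n\hat c_n .
\]
Substituting $\hat c=r\hat C-u$ in the last two terms, we arrive at
\begin{equation}\label{defect}
\begin{split}
\partial_tu_n&=(\A_\eps u)_n-\xi_{n-1}u_{n-1}-\eta_nu_n+Q_n,\\
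Q_n&=\big((\partial_tr-\A_\eps r)_n+\xi_{n-1}r_{n-1}+\eta_nr_n\big)\hat C_n+\xi_{n-1}r_{n-1}\hat c_{n-1}.
\end{split}
\end{equation}
The terms with $\xi$ and $\eta$ will provide a damping of strength $1/t$, which beats the decay $t^{-\alpha}$ of the mass.

We fix $\theta>0$, take $r$ from Lemma~\ref{L.profile} and choose $r_n(t)=t^{-\alpha}r(nt^{-\alpha})$. We also introduce the rescaled functions
\[
\mathsf c_T(x)=N^3\hat c_{\lceil Nx\rceil}(T),\qquad\mathsf C_T(x)=\int_x^\infty\mathsf c_T\dd y,\qquad\mathsf u_T=r\mathsf C_T-\mathsf c_T=r\mathsf C_T+\mathsf C_T' .
\]

\begin{lemma}\label{L.defect}
If $\limsup_{t\to\infty}\vartheta\le\theta$, then $\|\mathsf u_T^-\|_{L^1}\to0$. If $\liminf_{t\to\infty}\vartheta\ge\theta$, then $\|\mathsf u_T^+\|_{L^1}\to0$.
\end{lemma}

\begin{proof}
We treat the first case; the second only differs in the signs. Fix $\tau\in(0,1/2)$ and let $t\in[\tau T,T]$.

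\textbf{Step 1: The source.} Put $h=t^{-\alpha}$ and $x=nh$. Then $a_nr_n=t^{\alpha-1}\sigma(x)$, and $t^{1+\alpha}$ times the coefficient of $\hat C_n$ in $Q_n$ equals
\begin{multline*}
-\alpha(xr)'-\frac{\sigma(x+h)-2\sigma(x)+\sigma(x-h)}{h^2}-\vartheta\,\frac{\sigma(x)-\sigma(x-h)}h\\
+(1+\eps)\sigma(x-h)\frac{r(x)-r(x-h)}h+r(x)\frac{\sigma(x+h)-\sigma(x)}h .
\end{multline*}
Up to an error $E$, this is $-\alpha(xr)'-\sigma''-\vartheta\sigma'+(\sigma r)'$, which equals $(\theta-\vartheta)\sigma'$ by differentiating \eqref{ric2}. Lemma~\ref{L.profile} shows that $|E|\lesssim1+x^{1-\lambda}$, and that $E\to0$ uniformly for bounded $x$. Here we use that the fourth term and its limit $\sigma r'$ are both $O(x^{1-\lambda})$ near the origin.

By \eqref{mom2} we have $\hat C_n\le D_\tau N^{-2}(1+n/N)^{-4}$. Furthermore $(\theta-\vartheta)^-\to0$ and $\xi_nr_n\lesssim t^{-2}n^{1-\lambda}$. Together with \eqref{mom2}, this yields
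\begin{equation}\label{Q}
\sup_{\tau T\le t\le T}\sum_n(n+N)Q_n^-=o\Big(\frac1{TN}\Big).
\end{equation}

\textbf{Step 2: Damping.} By \eqref{rs},
\[
\frac{\alpha(1-\lambda)}{t(n+1)^\lambda}\le r_{n+1}-r_n\le\frac Dt,\qquad\eta_n\ge\frac\alpha t .
\]
For large $T$ we thus have $0\le\xi_n\le(1+\eps)a_n$, so the off-diagonal coefficients in \eqref{defect} are nonnegative. Consequently $v=u^-$ satisfies, for almost every $t$,
\begin{equation}\label{kato}
\partial_tv_n\le(\A_\eps v)_n-\xi_{n-1}v_{n-1}-\eta_nv_n+Q_n^- .
\end{equation}
All moments of $v$ and $Q$ are finite, so we may sum against $n$. Since $\alpha(2-\lambda)=1$, we have $(n+1)\xi_n+n\eta_n\ge(1+\eps)n/t$. Fix $p\in(\alpha,1)$. As $\eps<0$ and $\eps\to0$, we obtain for large $T$
\[
\partial_t\|v\|_1\le-\frac pt\|v\|_1+\|Q^-\|_1 .
\]
Using $r_n\lesssim n^{1-\lambda}/t$ and \eqref{mom1}, we find at the initial time
\[
\|u(\tau T)\|_1\lesssim\|\hat c(\tau T)\|_1+(\tau T)^{-1}\|\hat c(\tau T)\|_{3-\lambda}\lesssim(\tau T)^{-\alpha}+o(1/N),
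\]
with an implicit constant independent of $\tau$. By \eqref{Q}, $\limsup_{T\to\infty}N\|v(T/2)\|_1\lesssim\tau^{p-\alpha}$. Since $v$ does not depend on $\tau$, it follows that $\|v(T/2)\|_1=o(1/N)$.

\textbf{Step 3: Smoothing.} We test \eqref{kato} on $[T/2,T]$ with $F_n(T-t)$, which increases in $n$. The terms containing $\eps$, $\xi$ and $\eta$ are nonpositive, so
\[
\|v(T)\|_0\lesssim N^{-1}\|v(T/2)\|_1+\int_{T/2}^T\|Q^-\|_0\dd t=o(N^{-2}).
\]
Finally, for $n=\lceil Nx\rceil$ we have $|\mathsf C_T(x)-N^2\hat C_n(T)|\le\mathsf c_T(x)/N$ and $|r(x)-r(n/N)|\lesssim N^{\lambda-1}$. By \eqref{mom2}, $\mathsf u_T-N^3u_{\lceil N\cdot\rceil}(T)\to0$ in $L^1$, and the claim follows.
\end{proof}

\subsection{Convergence of the rescaled mass}\label{S.gain}

For $\theta>0$ let
\[
w(x)=\frac1{G_\theta(x)}\int_x^\infty\big(H(\theta)-\lambda y^{\lambda-1}\big)G_\theta(y)\dd y .
\]
By \eqref{H}, $w(0)=0$ if $\lambda>0$ and $w(0)=1$ if $\lambda=0$. The integrand changes sign at most once, from negative to positive, so $w\ge0$. Since $r$ increases, we have $G_\theta(y)/G_\theta(x)\le G_\theta(y-x)$ for $y\ge x$, so $w$ is bounded. Writing $w\mathsf u_T=wG_\theta\,(\mathsf C_T/G_\theta)'$ and integrating by parts, we obtain
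\[
\int_0^\infty w\mathsf u_T\dd x=H(\theta)\int_0^\infty\mathsf C_T\dd x-\int_0^\infty x^\lambda\mathsf c_T\dd x .
\]
By \eqref{trunc} and \eqref{mom2},
\begin{equation}\label{mass}
\int_0^\infty\mathsf C_T\dd x=\int_0^\infty x\mathsf c_T\dd x=\frac{\vartheta(T)}\kappa+o(1),
\end{equation}
and likewise $\int x^\lambda\mathsf c_T=T\|c(T)\|_\lambda+o(1)$. Hence \eqref{theta} becomes
\begin{equation}\label{logistic}
\frac{T\vartheta'(T)}{\vartheta(T)}=\alpha-H(\theta)\vartheta(T)+\kappa\int_0^\infty w\mathsf u_T\dd x+o(1).
\end{equation}

Let $\theta_-=\liminf\vartheta$ and $\theta_+=\limsup\vartheta<\infty$. If $\theta>0$ and $\theta\ge\theta_+$, the integral in \eqref{logistic} is at least $-o(1)$ by Lemma~\ref{L.defect}. Then $\vartheta$ is a supersolution of a logistic equation in the variable $\log T$, up to $o(1)$, and so $\theta_-\ge\alpha/H(\theta)$. In particular $\theta_->0$. The choice $\theta=\theta_-$ gives $\theta_+\le\alpha/H(\theta_-)$ in the same way. Altogether,
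\[
\frac{\mu(\theta_+)}{\theta_+^2}\ge\frac\alpha{\theta_+\theta_-}\ge\frac{\mu(\theta_-)}{\theta_-^2}.
\]
By Lemma~\ref{L.profile} this forces $\theta_+=\theta_-=\theta_*$. Both parts of Lemma~\ref{L.defect} now apply with $\theta=\theta_*$, and we have shown that
\begin{equation}\label{both}
\vartheta(T)\to\theta_*,\qquad\|\mathsf u_T\|_{L^1}\to0 .
\end{equation}

\subsection{Convergence to the profile and necessity of the tail condition}

\textbf{Step 1: Linear rates.} For $\lambda=1$ and arbitrary data we prove \eqref{both} directly, with $\hat c=c$, $N=T$ and $r\equiv2$. Here \eqref{eps} reads $\partial_t\eps=\eps^2$. Thus $\eps=-1/(t+t_0)$ for some $t_0>0$, and $\vartheta\to1$.

In \eqref{defect} we take $r_n=2/(t+t_0)$. Then $\xi_n=0$, $\eta_n=r_n$ and $Q_n=(\partial_tr_n+\eps r_n+r_n^2)C_n=0$, so
\[
u(t)=\Big(\frac{t_0}{t+t_0}\Big)^2U(t,0)u(0).
\]
This holds first for finitely supported data of the linear system. It extends to all data by linearity, because $\|u(t)\|_0\lesssim\|c(0)\|_1$. Since $\|U(t,0)\delta_n\|_0\le\min(1,Dn/t)$, dominated convergence gives $\|u(T)\|_0=o(T^{-2})$. Moreover $\|c(T)\|_1\lesssim1/T$, and $\|c(T)\|_0\lesssim T^{-2}$ by Lemma~\ref{L.lin}(iv). Rescaling as at the end of the proof of Lemma~\ref{L.defect}, we obtain \eqref{mass} and \eqref{both}.

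\textbf{Step 2: From \eqref{both} to \eqref{crit}.} Let $\lambda\in[0,1]$. Solving $\mathsf C_T'+r\mathsf C_T=\mathsf u_T$ gives
\[
\mathsf C_T=\mathsf C_T(0)G_*+E_T,\qquad E_T(x)=\int_0^x\frac{G_*(x)}{G_*(y)}\mathsf u_T(y)\dd y .
\]
By Fubini's theorem, $\|E_T\|_{L^1}\le\|G_*\|_{L^1}\|\mathsf u_T\|_{L^1}$ and $\|rE_T\|_{L^1}\le\|\mathsf u_T\|_{L^1}$. Hence \eqref{mass} implies $\mathsf C_T(0)\to\theta_*/(\kappa\|G_*\|_{L^1})$, and
\[
\mathsf c_T=\mathsf C_T(0)rG_*+rE_T-\mathsf u_T\to g_*\qquad\text{in }L^1 .
\]
Since $\mathsf c_T\ge0$ and $\int x\mathsf c_T\to\theta_*/\kappa=\int xg_*$, Scheff\'e's lemma gives convergence in $L^1((1+x)\dd x)$. As $g_*$ is continuous and rapidly decaying, this and \eqref{trunc} prove \eqref{crit}.

\textbf{Step 3: Necessity.} Let $\lambda<1$ and assume \eqref{crit}, but no condition on the tails. Then $|\eps|\lesssim t^{-\alpha}$. Take a smooth $\chi$ with $0\le\chi\le1$, $\chi=0$ on $[0,1]$ and $\chi=1$ on $[2,\infty)$, and let $\varphi_k=\chi(k/n)$. For $t=\tau n^{2-\lambda}$,
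\[
\int_0^t\sup_k|(\cL_\eps\varphi)_k|\dd s\lesssim\int_0^t\big(n^{\lambda-2}+|\eps|n^{\lambda-1}\big)\dd s\lesssim\tau+\tau^{1-\alpha}.
\]
For small $\tau$, applying \eqref{dual} to the data $c(0)1_{k\ge2n}$ therefore gives $C_n(t)\ge\frac12C_{2n}(0)$. With $X=\tau^{-\alpha}$ we have $n=Xt^\alpha$, and \eqref{crit} yields
\[
\limsup_{n\to\infty}n^2C_{2n}(0)\le2\lim_{n\to\infty}n\sum_{k\ge n}kc_k(t)=2X\int_X^\infty xg_*\dd x .
\]
The right hand side vanishes as $\tau\to0$. Since $C_n(0)$ is monotone in $n$, we conclude that $n^2C_n(0)\to0$.\qed

\end{document}
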